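\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\A}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\cst}{{\rm const}}
\newcommand{\tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\Large\bf A short proof of the thermodynamic limit\\[1mm]
for generalized susceptibilities}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We consider a perfect Fermi gas in a cube of side $L$, placed in a constant
magnetic field. A theorem of Briet, Cornean and Louis says that every field
derivative of the grand canonical pressure converges, as $L\to\infty$, to the
same derivative of the bulk pressure, uniformly on compact sets of admissible
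complex fugacities. We give a short proof which uses no perturbation theory.
At small fugacity the statement is read off from the Feynman--Kac--It\^o
formula. Hadamard's three circles theorem, applied to a Fourier transform in
the field, then carries it to all fugacities. A convexity argument shows in
addition that the error is $O(1/L)$.

\section{Introduction and results}

This paper deals with the magnetic response of independent spinless fermions
at a fixed inverse temperature $\beta>0$. The particles occupy the cube
$\Lambda=\,]-L/2,L/2[^3$, $L\geq1$, and feel a constant magnetic field along
the third axis, with Larmor frequency $\omega$. We allow all $\omega\in\R$, so
that zero field is an interior point. Put $\A(\x):=\frac12(-x_2,x_1,0)$. The
one-particle Hamiltonian $H_L(\omega)$ is the Dirichlet realization of
$\frac12(-i\nabla-\omega\A)^2$ in $L^2(\Lambda)$, that is, its Friedrichs
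extension from $C_0^\infty(\Lambda)$. We write $H_\infty(\omega)$ for the
corresponding operator in $L^2(\R^3)$.

These operators are bounded below by $|\omega|/2$, and the fugacity $z$ is
taken in
$$D(\omega):=\C\,\setminus\,]-\infty,-e^{\beta|\omega|/2}].$$
If $E_j$ are the eigenvalues of $H_L(\omega)$ and $\ln$ is the principal
branch, the grand canonical pressure is
\begin{equation}\label{PL}
P_L(z,\omega):=\frac1{\beta L^3}\sum_{j}\ln\left(1+ze^{-\beta E_j}\right).
\end{equation}
The bulk pressure (see \cite{AC}) is
\begin{equation}\label{Pinf}
\begin{aligned}
P_\infty(z,\omega)&:=\frac{|\omega|}{(2\pi\beta)^{3/2}}\sum_{k=0}^\infty
f_{3/2}\left(ze^{-(k+\frac12)\beta|\omega|}\right),\qquad\omega\neq0,\\
P_\infty(z,0)&:=\frac{f_{5/2}(z)}{\beta(2\pi\beta)^{3/2}}.
\end{aligned}
\end{equation}
Here the Fermi function $f_\alpha$ is holomorphic in
$\C\,\setminus\,]-\infty,-1]$, and
$f_\alpha(w)=\sum_{n\geq1}(-1)^{n+1}n^{-\alpha}w^n$ for $|w|<1$. The
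generalized susceptibilities are
$$\chi_L^N(z,\omega):=\partial_\omega^NP_L(z,\omega),\qquad N\geq1,\quad
1\leq L\leq\infty.$$
The existence of these derivatives will come out of the proof. Our aim is a
simple derivation of the main theorem of \cite{BCL1}:

\begin{theorem}[Briet, Cornean, Louis]\label{main}
Let $\beta>0$, $\omega_0\geq0$ and $N\geq1$, and let $K$ be a compact subset
of $D(\omega_0)$. Then
$$\lim_{L\to\infty}\,\sup_{z\in K}
\left|\chi_L^N(z,\omega_0)-\chi_\infty^N(z,\omega_0)\right|=0.$$
\end{theorem}

With little extra work we also obtain, under the same hypotheses, the rate
\begin{equation}\label{rate}
\sup_{z\in K}\left|\chi_L^N(z,\omega_0)-\chi_\infty^N(z,\omega_0)\right|
\leq\frac{\cst(\beta,\omega_0,N,K)}{L},\qquad L\geq1.
\end{equation}
Both statements pass to the $z$-derivatives by Cauchy's formula. They also
pass to the Bose gas, whose pressure is $-P_L(-z,\omega)$.

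We briefly review the earlier work. Angelescu, Bundaru and Nenciu \cite{ABN}
treated $N=1,2$ at zero field. Macris, Martin and Pul\'e \cite{MMP} used
Brownian integrals to treat $N=1$ at any field for $|z|<1$, and Cornean
\cite{C} removed the restriction on $z$. Theorem \ref{main} was stated in
\cite{BCL1} with an outline of the proof. The details fill two further papers:
\cite{BCL2} gives the convergence for $|z|<1$, with rate $1/L$, and
\cite{BCL3} gives bounds on $K$ which are uniform in $L$. Both use gauge
invariant magnetic perturbation theory to all orders, together with gradient
estimates for the Dirichlet heat kernel. The second also needs exponential
decay and a regularized expansion for the resolvent of the semigroup. A
version of this method based on the resolvent of the Hamiltonian handles
electric potentials; see \cite{BS} and the references there.

We keep the reduction to Vitali's theorem from \cite{BCL1}, and at small
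fugacity we use Brownian loops, as in \cite{MMP}. The step which we believe to
be new in this problem is the proof of the uniform bounds. They turn out to
follow, by function theory alone, from the bounds at small fugacity and an
elementary bound on the pressure itself. No operator is differentiated or
expanded in $\omega$. Apart from textbook facts, we only quote the
Feynman--Kac--It\^o formula and L\'evy's area formula.

\section{Strategy}

We need two classical results on holomorphic functions (see
\cite[Chapter V]{T}).

\begin{theorem}[Vitali]\label{vitali}
Consider a sequence of holomorphic functions on a connected open set
$U\subset\C$, uniformly bounded on each compact subset. If it converges at
each point of some disc in $U$, then it converges uniformly on compact subsets
of $U$, and the limit is holomorphic.
\end{theorem}

\begin{theorem}[Hadamard]\label{hadamard}
Let $u$ be holomorphic in the unit disc, and put
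$M(r):=\max_{|\zeta|\leq r}|u(\zeta)|$. If $0<r_0<r_1<r_2<1$, then
$$M(r_1)\leq M(r_0)^\theta M(r_2)^{1-\theta},\qquad
\theta:=\frac{\ln(r_2/r_1)}{\ln(r_2/r_0)}\in\,]0,1[.$$
\end{theorem}

Fix $\omega_0$ and $K$ as in Theorem \ref{main}. The cut of $D(\omega)$ moves
with $\omega$, so we lengthen it slightly. Since $K$ is compact, there is a
number $q$ with $\frac12<q<e^{\beta\omega_0/2}$ such that
$$K\subset U:=\C\,\setminus\,]-\infty,-q].$$
Choose an open interval $I\ni\omega_0$ on which $e^{\beta|\omega|/2}>q$. Then
$U\subset D(\omega)$ for all $\omega\in I$.

We first prove the pointwise limit
\begin{equation}\label{pointwise}
\lim_{L\to\infty}\chi_L^N(z,\omega_0)=\chi_\infty^N(z,\omega_0),\qquad
|z|\leq\tfrac12.
\end{equation}
We then prove that the functions $\chi_L^N(\cdot,\omega_0)$,
$1\leq L\leq\infty$, exist and are holomorphic in $U$, and that
\begin{equation}\label{uniform}
\sup_{1\leq L\leq\infty}\,\sup_{z\in K'}\left|\chi_L^N(z,\omega_0)\right|
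<\infty\qquad\mbox{for every compact }K'\subset U.
\end{equation}
Theorem \ref{main} follows. Indeed, Theorem \ref{vitali} applies along any
sequence $L\to\infty$, and the limit equals $\chi_\infty^N(\cdot,\omega_0)$ on
a disc, hence on all of $U$.

\section{Proofs}

\subsection{The pointwise limit: proof of (\ref{pointwise})}

Let $\bb=(b_1,b_2,b_3)$ be the standard Brownian bridge in $\R^3$, with
$\bb(0)=\bb(1)=0$. Its area and its widths are
$$S:=\int_0^1\A(\bb(s))\cdot d\bb(s)=\frac12\int_0^1(b_1\,db_2-b_2\,db_1),
\qquad R_j:=\max b_j-\min b_j.$$
L\'evy's formula \cite{L} states that
\begin{equation}\label{levy}
\E\,e^{i\lambda S}=\frac{\lambda/2}{\sinh(\lambda/2)},\qquad\lambda\in\R,
\end{equation}
with the value $1$ at $\lambda=0$. This function is smooth, so all moments of
$S$ are finite. So are those of $R:=R_1+R_2+R_3$, because
${\mathbb P}(\max b_j>r)={\mathbb P}(\min b_j<-r)=e^{-2r^2}$ for $r>0$.

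The Feynman--Kac--It\^o formula (see \cite[Section 6]{BHL}, and note that
${\rm div}\,\A=0$) states that for $t>0$ the operator $e^{-tH_L(\omega)}$ has
the continuous integral kernel
\begin{equation}\label{FKI}
G_L(\x,\y,t,\omega)=\frac{e^{-|\x-\y|^2/(2t)}}{(2\pi t)^{3/2}}\;
\E\left[e^{-i\omega\int_0^t\A(X(s))\cdot dX(s)}\,
{\bf 1}_{\{X([0,t])\subset\Lambda\}}\right],
\end{equation}
where $X$ is the Brownian bridge going from $\x$ to $\y$ in time $t$. For
$L=\infty$ the same holds without the indicator function.

For $t>0$ define
$$\Theta_L(t,\omega):=L^{-3}\,\tr e^{-tH_L(\omega)},\qquad
\Theta_\infty(t,\omega):=\frac1{(2\pi t)^{3/2}}\,
\frac{\omega t/2}{\sinh(\omega t/2)},$$
and
$$V_L(t):=\prod_{j=1}^3\max\left\{0,\,1-\frac{\sqrt t\,R_j}{L}\right\},\qquad
V_\infty(t):=1.$$

\begin{lemma}\label{loops}
For $t>0$, $\omega\in\R$ and $1\leq L\leq\infty$ we have
\begin{equation}\label{theta}
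\Theta_L(t,\omega)=(2\pi t)^{-3/2}\,\E\left[e^{-i\omega tS}\,V_L(t)\right].
\end{equation}
In particular $\Theta_L(t,\omega)\leq(2\pi t)^{-3/2}$. Moreover,
$G_\infty(\x,\x,t,\omega)=\Theta_\infty(t,\omega)$ for all $\x$.
\end{lemma}

\noindent{\bf Proof.}
When $\y=\x$ we can take $X(s)=\x+\sqrt t\,\bb(s/t)$ in (\ref{FKI}). Since
$\A$ is linear and the path is closed,
$$\int_0^t\A(X(s))\cdot dX(s)
=\sqrt t\,\A(\x)\cdot\big(\bb(1)-\bb(0)\big)+tS=tS,$$
which does not depend on $\x$. Together with (\ref{levy}), this settles the
case $L=\infty$.

Let $L<\infty$. By (\ref{FKI}), $e^{-tH_L(\omega)/2}$ is Hilbert--Schmidt.
Hence $e^{-tH_L(\omega)}$ is of trace class, and the semigroup law for the
continuous kernels gives
$$\tr e^{-tH_L(\omega)}
=\int_\Lambda\int_\Lambda|G_L(\x,\y,t/2,\omega)|^2\,d\y\,d\x
=\int_\Lambda G_L(\x,\x,t,\omega)\,d\x.$$
For a given path $\bb$, the points $\x$ for which $\x+\sqrt t\,\bb$ stays in
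$\Lambda$ form a box contained in $\Lambda$, with sides
$\max\{0,L-\sqrt tR_j\}$. Its volume is $L^3V_L(t)$, and Fubini's theorem
gives (\ref{theta}). \qed

\begin{lemma}\label{small}
For $|z|\leq\frac12$ and $1\leq L\leq\infty$, the function $P_L(z,\cdot)$ is
smooth on $\R$. For every integer $m\geq0$ there is a constant $C_m$,
depending only on $m$ and $\beta$, such that for all such $z$ and all
$\omega\in\R$,
$$\left|\partial_\omega^mP_L(z,\omega)\right|\leq C_m,\qquad
\left|\partial_\omega^m(P_L-P_\infty)(z,\omega)\right|\leq C_m/L.$$
\end{lemma}

\noindent{\bf Proof.}
Expand the logarithm in (\ref{PL}) and the Fermi functions in (\ref{Pinf}).
The double series converge absolutely, and
$\sum_{k\geq0}e^{-(k+1/2)s}=1/(2\sinh(s/2))$ for $s>0$. We get
\begin{equation}\label{series}
P_L(z,\omega)=\frac1\beta\sum_{n=1}^\infty\frac{(-1)^{n+1}z^n}{n}\,
\Theta_L(n\beta,\omega),\qquad 1\leq L\leq\infty.
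\end{equation}
As $S$ has finite moments, we may differentiate (\ref{theta}) under the
expectation, and each $\omega$-derivative brings down a factor $-itS$. Since
$0\leq V_L(t)\leq1$ and $1-V_L(t)\leq\sqrt t\,R/L$,
\begin{align*}
\left|\partial_\omega^m\Theta_L(t,\omega)\right|
&\leq t^{m-3/2}\,\E|S|^m,\\
\left|\partial_\omega^m(\Theta_L-\Theta_\infty)(t,\omega)\right|
&\leq L^{-1}\,t^{m-1}\,\E\big(R\,|S|^m\big).
\end{align*}
At $t=n\beta$ these bounds grow at most polynomially in $n$, while
$|z|^n\leq2^{-n}$. Thus (\ref{series}) can be differentiated term by term, and
both estimates follow. \qed

\medskip
Taking $m=N$ proves (\ref{pointwise}).

\subsection{The uniform bound: proof of (\ref{uniform})}

Outside the disc $|z|\leq\frac12$, all we need to know about the gas is the
following bound, which involves no derivatives.

\begin{lemma}\label{bounded}
For $\omega\in I$ and $1\leq L\leq\infty$, the function $P_L(\cdot,\omega)$ is
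holomorphic in $U$. If $K'\subset U$ is compact, then $P_L$ is bounded on
$K'\times I$, uniformly in $L$.
\end{lemma}

\noindent{\bf Proof.}
The operators $\Pi_j:=-i\partial_j-\omega a_j$ satisfy
$[\Pi_1,\Pi_2]=i\omega$. Hence for $\psi\in C_0^\infty(\R^3)$,
$$|\omega|\,\|\psi\|^2\leq2\|\Pi_1\psi\|\,\|\Pi_2\psi\|
\leq\|\Pi_1\psi\|^2+\|\Pi_2\psi\|^2,$$
which gives $H_L(\omega)\geq|\omega|/2$ for $1\leq L\leq\infty$. So for
$(z,\omega)\in K'\times I$, the numbers $ze^{-\beta E_j}$ in (\ref{PL}) and
the arguments of the Fermi functions in (\ref{Pinf}) lie in the compact set
\begin{equation}\label{Sigma}
\Sigma:=\{sz:\ z\in K',\ 0\leq s\leq1/q\}\subset\C\,\setminus\,]-\infty,-1].
\end{equation}
The functions $\ln(1+w)$, $f_{3/2}(w)$ and $f_{5/2}(w)$ are holomorphic near
$\Sigma$ and vanish at $0$, so on $\Sigma$ they are bounded by $C|w|$ for some
$C$. Therefore the series in (\ref{PL}) and (\ref{Pinf}) converge uniformly in
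$z\in K'$, which gives holomorphy, and by Lemma \ref{loops}
$$|P_L(z,\omega)|\leq\frac{C|z|}{\beta}\,\Theta_L(\beta,\omega)
\leq\frac{C|z|}{\beta(2\pi\beta)^{3/2}}.$$
This is the required bound. \qed

\medskip
The next lemma is the key step. It says that smoothness in $\omega$ spreads
from a small disc to the whole of $U$. Statements of this kind are familiar in
complex analysis, from Hartogs' lemma to the propagation of regularity along
complex curves (see e.g.\ \cite{HT}), and we claim no novelty for the
principle.

\begin{lemma}\label{spread}
Let ${\cal F}$ be a family of functions $F:U\times I\to\C$, holomorphic in the
first variable. Assume that:
\begin{itemize}
\item[{\rm(i)}] for each compact $K'\subset U$, the family is uniformly
bounded on $K'\times I$;
\item[{\rm(ii)}] $F(z,\cdot)$ is smooth on $I$ when $|z|\leq\frac12$, and for
each $m\geq0$ the functions $\partial_\omega^mF$, $F\in{\cal F}$, are
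uniformly bounded on $\{|z|\leq\frac12\}\times I$.
\end{itemize}
Then $F(z,\cdot)$ is smooth near $\omega_0$ for every $z\in U$. For each $N$,
the functions $\partial_\omega^NF(\cdot,\omega_0)$, $F\in{\cal F}$, are
holomorphic in $U$ and uniformly bounded on each compact $K'\subset U$.
\end{lemma}

\noindent{\bf Proof.}
Each $F$ is continuous on $U\times I$. Indeed, if $\omega_k\to\omega$ in $I$,
then $F(\cdot,\omega_k)\to F(\cdot,\omega)$ on the disc $|z|\leq\frac12$ by
(ii), hence uniformly on compact subsets of $U$ by (i) and Theorem
\ref{vitali}.

Choose $\varphi\in C_0^\infty(I)$ equal to $1$ near $\omega_0$, and set
$$\widehat F(z,\xi):=\int_Ie^{-i\xi\omega}\varphi(\omega)F(z,\omega)\,d\omega,
\qquad z\in U,\quad\xi\in\R.$$
This function is continuous, and holomorphic in $z$. The map
$$\kappa(\zeta):=q\left(\frac{1+\zeta}{1-\zeta}\right)^2-q$$
sends the unit disc conformally onto $U$, with $\kappa(0)=0$. Write
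$K_r:=\kappa(\{|\zeta|\leq r\})$. Given $K'$, choose $0<r_0<r_1<r_2<1$ such
that $K_{r_0}\subset\{|z|\leq\frac12\}$ and $K'\subset K_{r_1}$.

By (i) on $K_{r_2}$, and by (ii) and $m$ integrations by parts on $K_{r_0}$,
$$\max_{z\in K_{r_2}}|\widehat F(z,\xi)|\leq A,\qquad
\max_{z\in K_{r_0}}|\widehat F(z,\xi)|\leq A_m(1+|\xi|)^{-m},$$
where $A$ and $A_m$ do not depend on $F$ or $\xi$. Theorem \ref{hadamard},
applied to $u(\zeta)=\widehat F(\kappa(\zeta),\xi)$, gives
\begin{equation}\label{decay}
\max_{z\in K'}|\widehat F(z,\xi)|\leq
A_m^\theta A^{1-\theta}(1+|\xi|)^{-\theta m}.
\end{equation}
Here $m$ is arbitrary, and $\theta>0$ does not depend on $m$. Thus
$\widehat F(z,\xi)$ decays faster than every power of $|\xi|$, uniformly in
$z\in K'$ and $F\in{\cal F}$. By Fourier inversion $\varphi F(z,\cdot)$ is
smooth, and
$$\partial_\omega^NF(z,\omega_0)=\frac1{2\pi}\int_\R(i\xi)^Ne^{i\xi\omega_0}\,
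\widehat F(z,\xi)\,d\xi.$$
Take $\theta m\geq N+2$ in (\ref{decay}). The integrand is then bounded by
$\cst\,(1+|\xi|)^{-2}$ for all $z\in K'$ and $F\in{\cal F}$. This gives the
uniform bound and, since $K'$ is arbitrary, holomorphy in $U$. \qed

\medskip
The family $\{P_L:\,1\leq L\leq\infty\}$ satisfies (i) by Lemma \ref{bounded}
and (ii) by Lemma \ref{small}. So the functions $\chi_L^N(\cdot,\omega_0)$
exist, are holomorphic in $U$, and obey (\ref{uniform}). This completes the
proof of Theorem \ref{main}.

\begin{remark}
To bound the $N$-th derivative on $K'$, we used about $(N+2)/\theta$
derivatives on the small disc. Even for the magnetization, then, the argument
depends on having all orders in Lemma \ref{small}. Formula (\ref{theta})
supplies them at no extra cost.
\end{remark}

\subsection{The rate: proof of (\ref{rate})}

This subsection is not needed for Theorem \ref{main}. We apply Lemma
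\ref{spread} to the family $\{L(P_L-P_\infty):\,1\leq L<\infty\}$. Condition
(ii) holds by Lemma \ref{small}, so (\ref{rate}) follows once we check
condition (i). For that we adapt Berezin's convexity argument \cite{B}; see
\cite{ELV,FLW} for inequalities of this type in a constant magnetic field.

\begin{lemma}
If $K'\subset U$ is compact, then $L\,|P_L-P_\infty|$ is bounded on
$K'\times I$, uniformly in $1\leq L<\infty$.
\end{lemma}

\noindent{\bf Proof.}
Fix $L$ and $\omega\in I$. Let $\psi_j$ be an orthonormal basis of
eigenfunctions of $H_L(\omega)$, with eigenvalues $E_j$. Extended by zero,
$\psi_j$ lies in the form domain of $H_\infty(\omega)$ and has the same
energy. Its spectral measure $\mu_j$ for $H_\infty(\omega)$ is therefore a
probability measure on $[|\omega|/2,\infty[$ with mean $E_j$. Computing the
trace as in Lemma \ref{loops}, we find
\begin{equation}\label{laplace}
\sum_j\int e^{-tE}\,d\mu_j(E)
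=\tr\big({\bf 1}_\Lambda e^{-tH_\infty(\omega)}{\bf 1}_\Lambda\big)
=L^3\,\Theta_\infty(t,\omega).
\end{equation}
Put $h(E):=e^{-\beta E}$ and $g(E):=\ln(1+zh(E))$. Then
\begin{equation}\label{bulk}
\sum_j\int g\,d\mu_j=\beta L^3P_\infty(z,\omega),\qquad z\in U.
\end{equation}
Indeed, this holds for $|z|\leq\frac12$ by (\ref{series}) and (\ref{laplace}).
The left side is holomorphic in $U$, because $|g|\leq\cst\cdot h$ on
$[|\omega|/2,\infty[$, locally uniformly in $z$.

Now let $z\in K'$. We have $g''=z(1+zh)^{-2}h''$. By (\ref{Sigma}),
$|g''|\leq Ch''$ on $[|\omega|/2,\infty[$, where $C$ depends only on $K'$ and
$q$. On this half-line, Taylor's formula with integral remainder gives
\begin{multline*}
\left|g(E)-g(E_j)-g'(E_j)(E-E_j)\right|\\
\leq C\left[h(E)-h(E_j)-h'(E_j)(E-E_j)\right].
\end{multline*}
Integrate against $\mu_j$. The linear terms drop out, and we obtain
$$\left|\int g\,d\mu_j-g(E_j)\right|\leq C\left[\int h\,d\mu_j-h(E_j)\right].$$
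Sum over $j$, divide by $L^3$, and use (\ref{laplace}), (\ref{bulk}) and
(\ref{theta}):
$$\beta\,|P_\infty(z,\omega)-P_L(z,\omega)|
\leq C\,(\Theta_\infty-\Theta_L)(\beta,\omega)
\leq\frac{C\,\E R}{\beta L}.$$
This proves the lemma, and with it (\ref{rate}). \qed

\begin{thebibliography}{B-C-L 3}

\bibitem[A-B-N]{ABN} Angelescu, N., Bundaru, M., Nenciu, G.: On the Landau
diamagnetism. Commun. Math. Phys. {\bf 42}, 9--28 (1975)

\bibitem[A-C]{AC} Angelescu, N., Corciovei, A.: On free quantum gases in a
homogeneous magnetic field. Rev. Roum. Phys. {\bf 20}, 661--671 (1975)

\bibitem[B]{B} Berezin, F.A.: Covariant and contravariant symbols of
operators. Math. USSR Izv. {\bf 6}, 1117--1151 (1972)

\bibitem[B-C-L 1]{BCL1} Briet, P., Cornean, H.D., Louis, D.: Generalized
susceptibilities for a perfect quantum gas. Markov Process. Related Fields
{\bf 11}, 177--188 (2005); arXiv:math-ph/0605019

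\bibitem[B-C-L 2]{BCL2} Briet, P., Cornean, H.D., Louis, D.: Diamagnetic
expansions for perfect quantum gases. J. Math. Phys. {\bf 47}, 083511 (2006);
arXiv:math-ph/0605013

\bibitem[B-C-L 3]{BCL3} Briet, P., Cornean, H.D., Louis, D.: Diamagnetic
expansions for perfect quantum gases II: uniform bounds. Asymptot. Anal.
{\bf 59}, 109--123 (2008); arXiv:0712.3184

\bibitem[B-S]{BS} Briet, P., Savoie, B.: A rigorous approach to the magnetic
response in disordered systems. Rev. Math. Phys. {\bf 24}, 1250022 (2012);
arXiv:1112.6177

\bibitem[B-H-L]{BHL} Broderix, K., Hundertmark, D., Leschke, H.: Continuity
properties of Schr\"odinger semigroups with magnetic fields. Rev. Math. Phys.
{\bf 12}, 181--225 (2000); arXiv:math-ph/9808004

\bibitem[C]{C} Cornean, H.D.: On the magnetization of a charged Bose gas in
the canonical ensemble. Commun. Math. Phys. {\bf 212}, 1--27 (2000)

\bibitem[E-L-V]{ELV} Erd\H os, L., Loss, M., Vougalter, V.: Diamagnetic
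behavior of sums of Dirichlet eigenvalues. Ann. Inst. Fourier {\bf 50},
891--907 (2000)

\bibitem[F-L-W]{FLW} Frank, R.L., Loss, M., Weidl, T.: P\'olya's conjecture in
the presence of a constant magnetic field. J. Eur. Math. Soc. {\bf 11},
1365--1383 (2009)

\bibitem[H-T]{HT} Hanges, N., Treves, F.: Propagation of holomorphic
extendability of CR functions. Math. Ann. {\bf 263}, 157--177 (1983)

\bibitem[L]{L} L\'evy, P.: Wiener's random function, and other Laplacian
random functions. In: Proc. Second Berkeley Symp. Math. Statist. Probab.,
171--187. Berkeley: University of California Press, 1951

\bibitem[M-M-P]{MMP} Macris, N., Martin, Ph.A., Pul\'e, J.V.: Large volume
asymptotics of Brownian integrals and orbital magnetism. Ann. Inst.
H. Poincar\'e Phys. Th\'eor. {\bf 66}, 147--183 (1997)

\bibitem[T]{T} Titchmarsh, E.C.: The Theory of Functions, 2nd ed. Oxford:
Oxford University Press, 1939

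\end{thebibliography}
\end{document}
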